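\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Inner and outer cells in thin domains]{Homogenization in a locally periodic thin domain\\ by inner and outer cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Arrieta and Pereira on the Neumann problem in the thin domain $\{0<x_1<1,\ 0<x_2<\eps\,G(x_1,x_1/\eps)\}$, with $G$ periodic in its second argument. Locally, this domain lies between two periodic ones. The cell solution of the outer domain and the cell flux of the inner one can both be used directly in the given domain, and an orthogonality identity shows that their mismatch is small. This identifies the limit equation with no domain perturbation theorem and no two-scale or unfolding compactness theorem.
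\end{abstract}

\maketitle

\section{Introduction}

This note concerns the limit as $\eps\to0$ of the problem
\begin{equation}\label{OP}
\left\{
\begin{gathered}
-\Delta w^\eps+w^\eps=f^\eps\quad\text{in }R^\eps,\\
\frac{\partial w^\eps}{\partial\nu^\eps}=0\quad\text{on }\partial R^\eps,
\end{gathered}
\right.
\end{equation}
posed in
$$
R^\eps=\{(x_1,x_2):\ 0<x_1<1,\ 0<x_2<\eps\,G(x_1,x_1/\eps)\},
$$
where $G(x,y)$ is positive and $L$-periodic in $y$. The domain collapses onto a segment, while its top oscillates with a shape that changes slowly along that segment.

When $G=G(x)$, the limit operator is $-G^{-1}(Gw')'+w$, see Hale and Raugel \cite{HR}. When $G=G(y)$, it has constant coefficients, determined by a Neumann problem in one period of the domain, see \cite{MP,ACPS}. For general $G$, Arrieta and Pereira \cite{AP} proved that the limit problem is
$$
-(r u')'+p\,u=\hat f\quad\text{in }(0,1),\qquad u'(0)=u'(1)=0,
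$$
where $p(x)$ is the mean height and $r(x)$ the effective conductance of the periodic domain with profile $G(x,\cdot)$.

The difficulty is that $R^\eps$ is not made of copies of any one cell. The proof in \cite{AP} deals with this in three parts: homogenization for piecewise periodic profiles, continuous dependence of $w^\eps$ on the domain uniformly in $\eps$, and continuous dependence of the cell solution on its profile in $C^1$. Nakasato and Pereira \cite{NP} follow a similar plan for the $p$-Laplacian. A second proof, by Arrieta and Villanueva-Pesqueira \cite{AV}, builds a locally periodic unfolding operator and proves convergence of the unfolded domains and a compactness theorem for unfolded gradients. Pettersson \cite{Pe} treats $C^{1,\alpha}$ boundaries by two-scale convergence with respect to measures. Her derivation is short once the structure of two-scale limits of gradients on $x$-dependent cells is available, and for that she refers to the arguments of the periodic theory. The last two methods also reach situations that we do not consider, such as a variable period or more dimensions.

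\medskip

Our argument is the following. On a short interval we have $g\le G(x,\cdot)\le h$ for two periodic profiles $g$ and $h=(1+\delta)g$. Let $X_g,X_h$ be their cell solutions, and let $b_g=e_1-\nabla X_g$, $b_h=e_1-\nabla X_h$ be the fluxes, where $e_1=(1,0)$. A function can be restricted to a smaller domain, and a divergence-free field tangent to the boundary can be extended by zero to a larger one. So, after scaling, the decomposition
\begin{equation}\label{idea}
e_1=\nabla X_h+b_g+(b_h-b_g)
\end{equation}
holds in the given domain, with a gradient as first term and a divergence-free field as second term. We multiply it by the gradient of the solution. The first term disappears in the limit by the equation, and the second gives the homogenized flux after an integration by parts. The third is small, because its squared norm equals the difference of the two conductances, which is $O(\delta)$. The only outside tools are the Lax--Milgram and Rellich theorems and the averaging of a periodic function of one variable.

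The ingredients have known origins. The treatment of the first two terms is Tartar's method of oscillating test functions \cite{MT}, and reduces to it if $g=h$. The identity for the third term is an instance of the hypercircle orthogonality of Prager and Synge \cite{PS}, and it contains Rayleigh's monotonicity law for conductances. The piecewise periodic approximation of $G$, the reflection operator and the idea of a vertical dilation come from \cite{AP}, where the dilation is applied to the solutions in the oscillating domains. What we believe to be new in this problem is \eqref{idea}, which takes the test function and the flux from two different cells.

\medskip

Section \ref{PRE} fixes the setting and states the theorem. Section \ref{CELL} compares two nested cells, and Section \ref{PROOF} passes to the limit.

\section{Notation, basic facts and statement of the theorem}\label{PRE}

Let $I=(0,1)$ and $0<\eps<\eps_0$. Our hypothesis is:

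\begin{itemize}
\item[(H)] The function $G:I\times\R\to[G_0,G_1]$, with $G_0>0$, is $L$-periodic in its second variable. There are points $0=\xi_0<\dots<\xi_N=1$ such that $G$ is $C^1$, with bounded derivatives, on each set $(\xi_{i-1},\xi_i)\times\R$.
\end{itemize}
This follows from the hypothesis of \cite{AP}. The bounds $G_0,G_1$ are imposed there on $G_\eps(x)=G(x,x/\eps)$ for all small $\eps$, which is equivalent by periodicity.

We stretch $R^\eps$ vertically by $1/\eps$ and work in the interior $\Omega^\eps$ of the set $\{x_1\in I,\ 0<x_2<G_\eps(x_1)\}$. Put
$$
\nabla_\eps=(\partial_1,\eps^{-1}\partial_2),\qquad
\|v\|_{H^1_\eps(U)}^2=\int_U\big(|\nabla_\eps v|^2+v^2\big).
$$
Keeping the name $f^\eps$ for the rescaled source, \eqref{OP} becomes the problem of finding $u^\eps\in H^1(\Omega^\eps)$ with
\begin{equation}\label{VF}
\int_{\Omega^\eps}\big(\nabla_\eps u^\eps\cdot\nabla_\eps\varphi+u^\eps\varphi\big)=\int_{\Omega^\eps}f^\eps\varphi
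\qquad\forall\varphi\in H^1(\Omega^\eps).
\end{equation}
It has a unique solution, and the choice $\varphi=u^\eps$ gives
\begin{equation}\label{apriori}
\|u^\eps\|_{H^1_\eps(\Omega^\eps)}\le\|f^\eps\|_{L^2(\Omega^\eps)}.
\end{equation}

\medskip

The theorem is phrased in terms of an extension to the slit rectangle
$$
\hat\Omega=Q_0\cup Q_1\cup\dots\cup Q_N,\qquad Q_0=I\times(0,G_0),\quad Q_i=(\xi_{i-1},\xi_i)\times(0,G_1).
$$
The operator $P_\eps$ of \cite{AP} extends a function downwards by reflections in the lines $x_2=0,-G_0,-2G_0,\dots$, and then upwards by vertical reflection in the graph of $G_\eps$. Explicitly,
$$
(P_\eps v)(x_1,x_2)=v(x_1,\tau),\qquad
\tau=\tau(x_1,x_2)=\theta\big(\min\{x_2,\,2G_\eps(x_1)-x_2\}\big),
$$
where $\theta(s)=s$ for $s\ge0$ and $\theta(s)=\operatorname{dist}(s,2G_0\Z)$ for $s<0$.

\begin{lemma}\label{EXT}
There is $K$, independent of $\eps$, such that $\|P_\eps v\|_{H^1_\eps(\hat\Omega)}\le K\|v\|_{H^1_\eps(\Omega^\eps)}$ for all $v\in H^1(\Omega^\eps)$.
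\end{lemma}

\begin{proof}
Even reflection in a Lipschitz graph preserves $H^1$, so $P_\eps v\in H^1(Q_i)$ for $i\ge1$. Also $P_\eps v=v$ on $Q_0$, and hence $P_\eps v\in H^1(\hat\Omega)$. Almost everywhere we have $|\partial_2\tau|=1$ and $|\partial_1\tau|\le2|G_\eps'|\le C/\eps$, so the chain rule gives
$$
|\nabla_\eps P_\eps v|(x_1,x_2)\le(1+C)\,|\nabla_\eps v|(x_1,\tau).
$$
The map $x_2\mapsto\tau$ consists of at most $3+G_1/G_0$ pieces of slope $\pm1$. Integrating over each piece, and then in $x_1$, proves the bound.
\end{proof}

\medskip

By a \emph{profile} we mean a positive $L$-periodic function $g\in C^1(\R)$. Its strip and its basic cell are
$$
S_g=\{(y_1,y_2)\in\R^2:\ 0<y_2<g(y_1)\},\qquad Y_g=S_g\cap\{0<y_1<L\}.
$$
Let $H^1_\#(S_g)$ be the space of functions that are $L$-periodic in $y_1$ and of class $H^1$ on bounded open subsets of $S_g$. The cell solution $X_g\in H^1_\#(S_g)$ is the weak solution of
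$$
\left\{
\begin{gathered}
-\Delta X_g=0\ \text{ in }Y_g,\qquad \textstyle\int_{Y_g}X_g=0,\\
\partial_\nu X_g=\nu_1\ \text{ on }\{y_2=g(y_1)\},\qquad \partial_\nu X_g=0\ \text{ on }\{y_2=0\},
\end{gathered}
\right.
$$
with $\nu$ the outer unit normal. By the divergence theorem, this means that $X_g$ has mean zero and $\int_{Y_g}\nabla X_g\cdot\nabla Z=\int_{Y_g}\partial_1Z$ for all $Z\in H^1_\#(S_g)$. The Lax--Milgram theorem gives existence and uniqueness. For $F$ periodic in $y_1$ we write
$$
\av{F}=\frac1L\int_0^L\!\!\int_0^\infty F\,dy_2\,dy_1,
$$
an integrand defined only on a strip being extended by zero. The \emph{flux} and the \emph{conductance} of $g$ are
$$
b_g=\begin{cases}e_1-\nabla X_g&\text{in }S_g,\\ 0&\text{outside }S_g,\end{cases}
\qquad\qquad \kappa(g)=\av{b_g\cdot e_1}.
$$
In this notation the cell problem reads
\begin{equation}\label{orth}
\av{b_g\cdot\nabla Z}=0\qquad\forall Z\in H^1_\#(S_g).
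\end{equation}

For $x\in I$, let $Y^*(x)$ and $X(x)$ be the cell and the cell solution of the profile $G(x,\cdot)$. They are defined except at the points $\xi_i$, and so are the coefficients
$$
p(x)=\frac{|Y^*(x)|}{L},\qquad
r(x)=\kappa(G(x,\cdot))=\frac1L\int_{Y^*(x)}\Big(1-\frac{\partial X(x)}{\partial y_1}\Big)\,dy_1dy_2.
$$

\begin{theorem}[Arrieta--Pereira {\cite[Theorem 2.3]{AP}}]\label{MAIN}
Assume {\rm(H)}, and let $u^\eps$ solve \eqref{VF}. Suppose that $\|f^\eps\|_{L^2(\Omega^\eps)}\le M$ for all $\eps$, and that
$$
\hat f^\eps:=\int_0^{G_\eps(\cdot)}f^\eps(\cdot,x_2)\,dx_2\rightharpoonup\hat f\quad\text{weakly in }L^2(I).
$$
Then $P_\eps u^\eps$ converges weakly in $H^1(\hat\Omega)$ to the function $(x_1,x_2)\mapsto u(x_1)$, where $u\in H^1(I)$ is the unique solution of
\begin{equation}\label{LIM}
\int_I\big(r\,u'\varphi'+p\,u\,\varphi\big)=\int_I\hat f\varphi\qquad\forall\varphi\in H^1(I).
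\end{equation}
\end{theorem}

We shall use one elementary fact about oscillations. If $w\in L^1_{\rm loc}(\R)$ is $L$-periodic, $J$ is a bounded interval and $\psi\in C(\bar J)$, then
\begin{equation}\label{mean}
\int_J\psi(x)\,w(x/\eps)\,dx\longrightarrow\Big(\frac1L\int_0^Lw\Big)\int_J\psi\qquad\text{as }\eps\to0.
\end{equation}
For step functions $\psi$ this is a count of periods. The general case follows by uniform approximation, since $w(\cdot/\eps)$ is bounded in $L^1(J)$. Taking $w=\int_0^\infty F(\cdot,y_2)\,dy_2$, we get for every periodic $F$ with $\av{|F|}<\infty$
\begin{equation}\label{mean2}
\int_{J\times(0,\infty)}\psi(x_1)\,F(x_1/\eps,x_2)\,dx_1dx_2\longrightarrow\av{F}\int_J\psi.
\end{equation}

\section{A comparison result for nested cells}\label{CELL}

\begin{lemma}\label{COMP}
Let $g$ and $h$ be profiles.
\begin{itemize}
\item[(i)] If $g\le h$, then $\av{|b_h-b_g|^2}=\kappa(h)-\kappa(g)$. In particular $\kappa(g)\le\kappa(h)$.
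\item[(ii)] If $h=\lambda g$ for a constant $\lambda\ge1$, then $\kappa(h)\le\lambda\,\kappa(g)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The restriction of $X_h$ to $S_g$ is admissible in \eqref{orth}, so
$$
\av{b_g\cdot b_h}=\av{b_g\cdot(e_1-\nabla X_h)}=\kappa(g).
$$
For equal profiles this says $\av{|b_g|^2}=\kappa(g)$ and $\av{|b_h|^2}=\kappa(h)$. Now expand the square.

(ii) The function $Z(y_1,y_2)=X_g(y_1,y_2/\lambda)$ belongs to $H^1_\#(S_h)$, and
$$
\frac1L\int_{Y_h}|e_1-\nabla Z|^2=\frac1L\int_{Y_g}\Big(\lambda(1-\partial_1X_g)^2+\lambda^{-1}(\partial_2X_g)^2\Big)\le\lambda\,\kappa(g).
$$
By \eqref{orth} for $h$ and the Cauchy--Schwarz inequality,
\[
\kappa(h)=\av{b_h\cdot(e_1-\nabla Z)}\le\kappa(h)^{1/2}\,(\lambda\,\kappa(g))^{1/2}.\qedhere
\]
\end{proof}

\begin{corollary}\label{SAND}
The function $r$ is measurable and $G_0\le r\le G_1$. For every $\delta>0$, finitely many points cut $I$ into open intervals $J$, each with profiles $g=g_J$ and $h=h_J=(1+\delta)g_J$ such that, for all $x\in J$,
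\begin{equation}\label{sand}
g\le G(x,\cdot)\le h,\qquad 0\le r(x)-\kappa(g)\le\delta G_1,\qquad \av{|b_h-b_g|^2}\le\delta G_1.
\end{equation}
\end{corollary}

\begin{proof}
A constant profile $c$ has $X_c=0$ and $\kappa(c)=c$, so $G_0\le r\le G_1$ by Lemma \ref{COMP}(i). Cut $I$ at the $\xi_i$ and at further points, choose $x_J\in J$, and put $g=(1+\delta)^{-1/2}G(x_J,\cdot)$. Since $\partial_x\log G$ is bounded, $g\le G(x,\cdot)\le h$ holds on $J$ if the intervals are short enough. Lemma \ref{COMP} then gives
$$
\kappa(g)\le r(x)\le\kappa(h)\le(1+\delta)\kappa(g)\le\kappa(g)+\delta G_1,
$$
and with it the rest of \eqref{sand}. In particular $r$ is an a.e.\ limit of step functions.
\end{proof}

\section{Proof of the main result}\label{PROOF}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Since $p$ and $r$ take values in $[G_0,G_1]$, problem \eqref{LIM} has exactly one solution. It is therefore enough to show that every sequence $\eps\to0$ has a subsequence along which the conclusion holds.

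\par\medskip\noindent{\bf (a). Limit of the solutions.}
By \eqref{apriori} and Lemma \ref{EXT}, $P_\eps u^\eps$ is bounded in $H^1(\hat\Omega)$ and $\|\partial_2P_\eps u^\eps\|_{L^2(\hat\Omega)}\le KM\eps$. Along a subsequence it converges weakly in $H^1(\hat\Omega)$, and strongly in $L^2(\hat\Omega)$ by Rellich's theorem on each $Q_i$. The limit is a function $u(x_1)$, and $u\in H^1(I)\subset C(\bar I)$ because $Q_0\subset\hat\Omega$. In particular
\begin{equation}\label{strong}
\|u^\eps-u\|_{L^2(\Omega^\eps)}\to0.
\end{equation}
The flux through a vertical section,
$$
\sigma^\eps(x_1)=\int_0^{G_\eps(x_1)}\partial_1u^\eps(x_1,x_2)\,dx_2,
$$
is bounded in $L^2(I)$, so we may also assume that $\sigma^\eps\rightharpoonup\sigma$ weakly in $L^2(I)$.

\par\medskip\noindent{\bf (b). Limit in the equation.}
For $\varphi=\varphi(x_1)\in H^1(I)$, \eqref{VF} and \eqref{strong} give
$$
\int_I\big(\sigma^\eps\varphi'+G_\eps\,u\,\varphi\big)=\int_I\hat f^\eps\varphi+o(1).
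$$
Here $\int_IG_\eps u\varphi\to\int_Ip\,u\varphi$. Indeed, on each interval $J$ of Corollary \ref{SAND}, $G_\eps$ is within $\delta G_1$ of $g(\cdot/\eps)$ and $p$ is within $\delta G_1$ of the mean of $g$, so it suffices to apply \eqref{mean} and let $\delta\to0$. Hence
\begin{equation}\label{balance}
\int_I\big(\sigma\varphi'+p\,u\,\varphi\big)=\int_I\hat f\varphi\qquad\forall\varphi\in H^1(I).
\end{equation}
It remains to prove that $\sigma=ru'$.

\par\medskip\noindent{\bf (c). Identification of the flux.}
Fix $\delta>0$ and take the intervals $J$ and the profiles $g=g_J$, $h=h_J$ of Corollary \ref{SAND}. For $x_1\in J$ define $r_\delta(x_1)=\kappa(g)$ and
$$
X^\eps=X_h(x_1/\eps,x_2),\qquad b^\eps=b_g(x_1/\eps,x_2),\qquad d^\eps=(b_h-b_g)(x_1/\eps,x_2).
$$
Since $G(x_1,\cdot)\le h$, these functions are defined a.e.\ in $\Omega^\eps$, and over each $J$ they satisfy
$$
e_1=\eps\nabla_\eps X^\eps+b^\eps+d^\eps\qquad\text{in }\Omega^\eps.
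$$
By \eqref{mean2} applied to their squares, they stay bounded in $L^2(\Omega^\eps)$ as $\eps\to0$. Let $\phi=\phi(x_1)\in C_c^\infty(\bigcup J)$. Multiplying the last identity by $\phi\nabla_\eps u^\eps$ and integrating, we find
\begin{equation}\label{split}
\int_I\sigma^\eps\phi
=\underbrace{\eps\int_{\Omega^\eps}\phi\,\nabla_\eps u^\eps\cdot\nabla_\eps X^\eps}_{A_\eps}
+\underbrace{\int_{\Omega^\eps}\phi\,\nabla_\eps u^\eps\cdot b^\eps}_{B_\eps}
+\underbrace{\int_{\Omega^\eps}\phi\,\nabla_\eps u^\eps\cdot d^\eps}_{D_\eps}.
\end{equation}

\emph{The term $A_\eps$.} The function $\eps\phi X^\eps$ belongs to $H^1(\Omega^\eps)$. Using it in \eqref{VF}, we get
$$
A_\eps=\eps\int_{\Omega^\eps}\big((f^\eps-u^\eps)\phi-\phi'\,\partial_1u^\eps\big)X^\eps\longrightarrow0.
$$

\emph{The term $B_\eps$.} Fix $J$. Put $V(y_1,y_2)=(\phi u^\eps)(\eps y_1,y_2)$ if $\eps y_1\in J$, and $V=0$ otherwise. Since $g\le G(x,\cdot)$ on $J$, this defines a function in $H^1(S_g)$ with bounded support. Thus $Z=\sum_{k\in\Z}V(y_1+kL,y_2)$ lies in $H^1_\#(S_g)$, and \eqref{orth} gives
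$$
\int_{\Omega^\eps\cap\{x_1\in J\}}b^\eps\cdot\nabla_\eps(\phi u^\eps)=\int_{S_g}b_g\cdot\nabla V=\int_{Y_g}b_g\cdot\nabla Z=0.
$$
Summing over $J$, we obtain $B_\eps=-\int_{\Omega^\eps}\phi'u^\eps\,b^\eps\cdot e_1$. By \eqref{strong} we may replace $u^\eps$ by $u$ at the cost of $o(1)$. As $b^\eps$ vanishes outside $\Omega^\eps$, \eqref{mean2} and an integration by parts on each $J$ yield
$$
B_\eps\longrightarrow-\sum_J\kappa(g_J)\int_J\phi'u=\int_Ir_\delta\,u'\phi.
$$

\emph{The term $D_\eps$.} By \eqref{apriori}, $|D_\eps|\le M\|\phi\,d^\eps\|_{L^2(\Omega^\eps)}$. Hence, by \eqref{mean2} and \eqref{sand},
$$
\limsup_{\eps\to0}|D_\eps|^2\le M^2\sum_J\av{|b_{h_J}-b_{g_J}|^2}\int_J\phi^2\le M^2\,\delta G_1\,\|\phi\|_{L^2(I)}^2.
$$

Letting $\eps\to0$ in \eqref{split}, we conclude that
$$
\Big|\int_I(\sigma-r_\delta u')\,\phi\Big|\le M\sqrt{\delta G_1}\,\|\phi\|_{L^2(I)}.
$$
The admissible $\phi$ are dense in $L^2(I)$, and $|r-r_\delta|\le\delta G_1$ a.e.\ by \eqref{sand}. Therefore
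$$
\|\sigma-ru'\|_{L^2(I)}\le M\sqrt{\delta G_1}+\delta G_1\|u'\|_{L^2(I)}.
$$
Neither $\sigma$ nor $u$ depends on $\delta$, so $\sigma=ru'$, and \eqref{balance} is \eqref{LIM}.
\end{proof}

\begin{remark}
The derivatives of $G$ are needed only for the statement about $P_\eps$. Suppose that in (H) we ask only that $G$ be uniformly continuous on each $(\xi_{i-1},\xi_i)\times\R$, and allow continuous profiles, with $X_g$ defined by the weak formulation. In a domain $\{0<x_2<\gamma(x_1)\}$ with $0<c\le\gamma\le C$, the mean $\bar v(x_1)$ of $v(x_1,\cdot)$ over $(0,c)$ satisfies
$$
\|v-\bar v\|_{L^2}\le C\|\partial_2v\|_{L^2},\qquad \|\bar v'\|_{L^2}\le c^{-1/2}\|\partial_1v\|_{L^2}.
$$
In $Y_g$ these bounds give the Poincar\'e inequality, so $X_g$ exists. In $\Omega^\eps$ they give \eqref{strong} along a subsequence, with $u$ a weak $H^1(I)$ limit of $\bar u^\eps$. Uniform continuity suffices for the choice of intervals in Corollary \ref{SAND}, and the rest of the proof is unchanged. Thus $\|u^\eps-u\|_{L^2(\Omega^\eps)}\to0$ still holds, with $u$ the solution of \eqref{LIM}.
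\end{remark}

\end{document}
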